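# A Simpler Deterministic Self-Reduction for k-SUM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $k$-SUM problem asks whether some $k$ of the input numbers add up to zero. Lincoln, Vassilevska Williams, Wang and Williams (ICALP 2016) reduced $k$-SUM on $n$ numbers to $O(kg^{k-1})$ instances on $n/g$ numbers, deterministically, in $O(ng^{k-1})$ time and $O(n/g)$ space. Their proof counts the instances by bounding the size of an antichain in a grid.

We prove the same theorem, over the integers and the reals, with a reduction that needs no such count. It chooses one list, chooses a block from each of the other lists, and outputs two instances. It is correct because a sequence of $k+1$ sums must cross zero.

## 1 Introduction

In the $k$-SUM problem we are given $k$ lists of $n$ numbers, and must decide whether one number can be picked from each list so that the total is zero. Exhaustive search takes $O(n^k)$ time and almost no memory. Meeting in the middle is much faster, but stores large tables. One way to move between these extremes is a *self-reduction*, which breaks the input into instances small enough to be solved in the available space.

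For integers, this can be done with a random almost-linear hash function [2, 13]. Hash each list into $g$ buckets. The buckets of $k-1$ summands then determine the bucket of the last one, up to a few choices, so it is evident that there are $O(g^{k-1})$ instances.

Lincoln, Vassilevska Williams, Wang and Williams [11] removed the randomness by using blocks of consecutive values as buckets. Their self-reduction yields a deterministic 3-SUM algorithm with $O(n^2)$ time and $O(\sqrt n)$ space. It also converts any truly subquadratic 3-SUM algorithm into one that uses $O(n^{0.51})$ space, and such algorithms have recently been found [1, 4].

With blocks, however, the first $k-1$ buckets no longer determine the last: a single choice of them may leave every block of the last list as a candidate. The algorithm of [11] walks through all the candidates, and a separate combinatorial argument shows that the walks are short on average. *Can a deterministic reduction name the remaining bucket directly, as hashing does?*

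### 1.1 Our Results

It can, provided that each of the $k$ lists takes a turn as the remaining one. This gives a new proof of the main theorem of [11].

**Theorem 1.** *Fix $k\ge 2$, and let $1\le g\le n$ be an integer. There is a deterministic reduction from $k$-SUM on lists of $n$ numbers to at most $2kg^{k-1}$ instances of $k$-SUM on lists of at most $\lceil n/g\rceil$ numbers. It takes $O(ng^{k-1})$ additional time and $O(n/g)$ additional words of space.*

The time and space bounds hide only a factor linear in $k$. The same is true of the proof in [11], which scans a list once per instance and stores $k$ blocks. The form of the theorem with a single input list, and with at most $n/g$ numbers in each whole instance, is Corollary 6.

**What is simpler.** The proof in [11] bounds the number of instances in four steps.

1. It covers $[g]^k$ by diagonal chains, to bound antichains in the domination order.
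2. It sets aside the tuples of blocks whose extreme sum is exactly zero.
3. It shows that the other candidate tuples form an antichain.
4. It charges its walks to this antichain, with a correction because the walks are not aligned with the blocks.

We replace all four steps, and the walk itself, by one sign change (Lemma 4). The number of instances is then read off the loop bounds. From [11] we keep the use of sorted blocks and the routine that retrieves a block, which we prove again as Lemma 5. The only result we use without proof is linear-time selection.

## 2 Preliminaries

### 2.1 k-SUM and Selection

**Definition 2.** An instance of *$k$-SUM* consists of unsorted lists $L_1,\dots,L_k$ of integers or reals. A *solution* is a tuple of values $(a_1,\dots,a_k)$ with $a_j\in L_j$ for all $j$ and $a_1+\dots+a_k=0$. The task is to decide whether a solution exists.

A list may contain equal entries. When we take "the $m$ smallest entries" satisfying a condition, we count with multiplicity, and we take all of them if fewer than $m$ qualify. The same goes for the $m$ largest.

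**Fact 3** (Blum, Floyd, Pratt, Rivest and Tarjan [3]). *The $m$ smallest, or the $m$ largest, of $r$ given numbers can be found deterministically, using comparisons, in $O(r)$ time and space.*

### 2.2 Computational Model

We use the models of [11]. The input is read-only, and only working memory counts as space. A word holds one integer (word-RAM) or one real (real-RAM). We only add and compare input numbers, at unit cost, so one proof serves both models. A comparison of $x$ with a negated sum $-\sigma$ is carried out by comparing $x+\sigma$ with $0$.

Our reduction outputs instances one at a time and reuses their space. The input has a solution if and only if at least one output instance does.

### 2.3 Other Prior Work

The antichain bound of [11] extends a three-dimensional argument used for weighted triangles [5, 12]. For $k=3$, the self-reduction also goes back to Grønlund and Pettie [10]. Later treatments keep the counting step. Goldstein, Lewenstein and Porat [8] invoke the antichain bound in their deterministic tradeoff, and Fischer, Kaliciak and Polak [7, Lemma 3.3] prove a refined 3-SUM self-reduction with a chain cover. We know of no earlier proof of Theorem 1 that avoids a count of this kind.

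The ingredients of Lemma 4 are familiar. Geometrically, it is an explicit case of the fact that a hyperplane meeting a box meets one of its edges. Its proof changes one coordinate at a time, as in a hybrid argument [9]. The closest combinatorial statement is due to Engel, Mitsis, Pelekis and Reiher [6]. They split any finite antichain of the strict domination order on $\mathbb Z^k$ into $k$ parts, so that in the $i$th part the $i$th coordinate is determined by the others. Their parts are defined by peeling the whole antichain. Here a formula locates the missing block, which lets the reduction find it in small space.

## 3 Building Blocks

We need two tools. The first says where to look in one list, given blocks of the others. The second fetches the entries found there.

### 3.1 Pivot Lemma

For nonempty lists $B_1,\dots,B_k$ and an index $i$, define the *pivot*

$$p_i \;=\; -\sum_{j<i}\max B_j\;-\;\sum_{j>i}\min B_j. \tag{1}$$

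Note that $p_i$ does not depend on $B_i$.

**Lemma 4** (Pivot Lemma). *If $(B_1,\dots,B_k)$ has a solution, then $\min B_i\le p_i\le\max B_i$ for some $i$.*

*Proof.* For $0\le i\le k$, let $s_i=\sum_{j\le i}\max B_j+\sum_{j>i}\min B_j$. Since there is a solution, $s_0\le 0\le s_k$. Hence $s_{i-1}\le 0\le s_i$ for some $i\in\{1,\dots,k\}$. This is the claim, because $s_{i-1}=\min B_i-p_i$ and $s_i=\max B_i-p_i$. ∎

### 3.2 Retrieving Blocks in Small Space

From now on, $m=\lceil n/g\rceil$. The following routine is essentially NextGroup from [11].

**Lemma 5.** *Given a list of $n$ numbers and a threshold $v$, the $m$ smallest entries that are $>v$ can be found in $O(n)$ time and $O(m)$ space. So can the $m$ smallest that are $\ge v$, and the $m$ largest that are $<v$.*

*Proof.* Read the list in chunks of $m$ entries, keeping the answer for the part read so far. Add the qualifying entries of each new chunk, and use Fact 3 to cut the at most $2m$ stored entries back to $m$. Each of the $\lceil n/m\rceil$ chunks takes $O(m)$ time. ∎

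We call one use of Lemma 5 a *retrieval*.

The first *block* of a list $L$ consists of its $m$ smallest entries. Each later block consists of the $m$ smallest entries strictly greater than the maximum of the previous block, for as long as such entries exist. Thus one retrieval produces the first block (take $v=-\infty$), or moves from a block to the next.

The blocks are disjoint and all but the last have $m$ entries, so there are at most $g$ of them. Every value of $L$ occurs in some block, since the only entries skipped are extra copies of a block's maximum. Finally, for every block $B$,

$$\text{fewer than } m \text{ entries of } L \text{ lie in } [\min B,\ \max B), \tag{2}$$

because $B$ contains all these entries as well as $\max B$.

## 4 The k-SUM Self-Reduction

### 4.1 The Reduction

Consider first three blocks $A,B,C$ that contain a 3-SUM solution. By the Pivot Lemma, at least one of the following holds:

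- $-\min B-\min C$ lies in the range of $A$;
- $-\max A-\min C$ lies in the range of $B$;
- $-\max A-\max B$ lies in the range of $C$.

So two of the blocks point into the third, and the missing summand is within $m$ entries of the place they point to. The same idea works for every $k$.

*Proof of Theorem 1.* If $g=1$, output the input. Otherwise run the following algorithm.

> **Algorithm 1.** For each $i\in\{1,\dots,k\}$, and each choice of one block $B_j$ of $L_j$ for every $j\ne i$:
>
> 1. Compute $p_i$ by (1).
> 2. Retrieve $U$, the $m$ smallest entries of $L_i$ that are $\ge p_i$.
> 3. Retrieve $D$, the $m$ largest entries of $L_i$ that are $<p_i$.
> 4. Output $(B_1,\dots,B_{i-1},W,B_{i+1},\dots,B_k)$ for $W=U$ and for $W=D$.

The algorithm outputs at most $k\cdot g^{k-1}\cdot 2$ instances, whose lists have at most $m$ entries each.

*Correctness.* Every output instance consists of sublists of $L_1,\dots,L_k$, so its solutions are solutions of the input.

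Conversely, let $(a_1,\dots,a_k)$ be a solution of the input, and let $B_j$ be the block of $L_j$ containing the value $a_j$. Take $i$ from Lemma 4, and consider the iteration that chooses this $i$ and these $B_j$ for $j\neq i$. Both $a_i$ and $p_i$ lie in $[\min B_i,\max B_i]$.

- If $a_i\ge p_i$, then by (2) fewer than $m$ entries of $L_i$ lie in $[p_i,a_i)$. Hence $a_i$ occurs in $U$.
- If $a_i<p_i$, then by (2) fewer than $m$ entries of $L_i$ lie in $(a_i,p_i)$. Hence $a_i$ occurs in $D$.

In either case, $(a_1,\dots,a_k)$ is a solution of an output instance.

*Time and space.* For each $i$, enumerate the blocks with $k-1$ nested loops. Each loop stores only its current block and its partial sum of (1), and advances by one retrieval. The loops make at most $g+g^2+\dots+g^{k-1}\le 2g^{k-1}$ retrievals, and steps 2 and 3 make at most $2g^{k-1}$ more. By Lemma 5, the total time over all $i$ is $O(kng^{k-1})$. At any moment we hold $k+1$ lists of at most $m$ entries and the workspace of one retrieval, which is $O(kn/g)$ words. For fixed $k$ these are the stated bounds. ∎

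### 4.2 Applying the Self-Reduction

$k$-SUM is often posed with all the summands drawn from one list $L$. Depending on the convention, they may repeat, must have distinct values, or must occupy distinct positions. Theorem 1 carries over to each version.

**Corollary 6.** *Fix $k\ge2$, and let $1\le g\le n$ be an integer. Under any of these conventions, $k$-SUM on one list of $n$ numbers reduces deterministically to $O(g^{k-1})$ instances, each a single list of at most $n/g$ numbers. The reduction takes $O(ng^{k-1})$ time and $O(n/g)$ space.*

*Proof.* If $n/g<4k^2$, exhaustive search solves the problem in $O(n^k)=O(ng^{k-1})$ time and $O(1)$ space. Otherwise run Algorithm 1 on $L_1=\dots=L_k=L$ with $4kg$ in place of $g$, so that $m\le n/(2kg)$.

Turn each output instance into one list by scanning $L$. Keep every entry that lies strictly between the minimum and maximum of one of the instance's lists; such an entry already belongs to that list. Also keep the first $k$ copies of each of these minima and maxima, or all copies if there are fewer. At most $km+2k^2\le n/g$ entries are kept.

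The result is a sublist of $L$, so it has no new solutions. For every value in the instance, it retains all copies or at least $k$ copies. The proof of Theorem 1 shows that the values of any solution appear together in some instance, so that solution survives under each convention. ∎

Solving each instance as it is produced gives the form of the theorem from which [11] derives its tradeoffs.

**Corollary 7.** *Suppose $k$-SUM can be solved deterministically in time $T(n)$ and space $S(n)$, with $T$ and $S$ nondecreasing. Then for every integer $1\le g\le n$, it can be solved deterministically in time $O\big(g^{k-1}(n+T(\lceil n/g\rceil))\big)$ and space $O\big(n/g+S(\lceil n/g\rceil)\big)$.*

For example, take $k=3$, $g=\lceil\sqrt n\rceil$, and the textbook algorithm with quadratic time and linear space. This solves 3-SUM in $O(n^2)$ time and $O(\sqrt n)$ space.

## 5 Future Work

Like the reduction of [11], Algorithm 1 scans a whole list for each instance. For 3-SUM with blocks of size $m$, the scans cost about $n^3/m^2$, which is more than quadratic once $m$ falls well below $\sqrt n$. Our pivots depend only on block endpoints, so many of them can be computed before the entries around any of them are fetched. Can this be used to share scans among instances without increasing the space?

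## References

[1] J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

[2] I. Baran, E. D. Demaine, and M. Pătraşcu. Subquadratic algorithms for 3SUM. In *Proc. WADS*, pages 409–421, 2005.

[3] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest, and R. E. Tarjan. Time bounds for selection. *J. Comput. Syst. Sci.*, 7(4):448–461, 1973.

[4] T. M. Chan, R. Itakura, Z. Ma, and Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.

[5] A. Czumaj and A. Lingas. Finding a heaviest triangle is not harder than matrix multiplication. In *Proc. SODA*, pages 986–994, 2007.

[6] K. Engel, T. Mitsis, C. Pelekis, and C. Reiher. Projection inequalities for antichains. *Israel J. Math.*, 238(1):61–90, 2020.

[7] N. Fischer, P. Kaliciak, and A. Polak. Deterministic 3SUM-hardness. In *Proc. ITCS*, 2024. arXiv:2310.12913.

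[8] I. Goldstein, M. Lewenstein, and E. Porat. Improved space-time tradeoffs for $k$SUM. In *Proc. ESA*, 2018. arXiv:1807.03718.

[9] S. Goldwasser and S. Micali. Probabilistic encryption. *J. Comput. Syst. Sci.*, 28(2):270–299, 1984.

[10] A. Grønlund and S. Pettie. Threesomes, degenerates, and love triangles. *J. ACM*, 65(4), 2018.

[11] A. Lincoln, V. Vassilevska Williams, J. R. Wang, and R. R. Williams. Deterministic time-space tradeoffs for $k$-SUM. In *Proc. ICALP*, 2016. arXiv:1605.07285.

[12] V. Vassilevska and R. Williams. Finding, minimizing, and counting weighted subgraphs. In *Proc. STOC*, pages 455–464, 2009.

[13] J. R. Wang. Space-efficient randomized algorithms for $k$-SUM. In *Proc. ESA*, pages 810–829, 2014.
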